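# Entropy Production: From Closed to Open Dissipative Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilbert and Dorfman showed that the total coarse grained entropy production of a closed thermostated system tends, at infinite resolution, to the mean phase space contraction rate $\sigma$. We extend this result to regions of phase space, to finite resolution, and to open systems. In a closed system, the production in a region tends to $\sigma$ times its SRB measure, and the partition need not be Markov. For a spatially periodic Anosov system coupled to reservoirs, the production at resolution $k$ is $\sigma$ times the mass of those particles that have been in the system for more than $k$ steps. The error is of order $k^{-1/4}$, uniformly over all domains and all bounded reservoir densities, and this exponent is optimal. We apply the result to volume preserving and dissipative multibaker maps.

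## I. Introduction

A system driven by an external field and cooled by a deterministic thermostat contracts phase space volumes on average. If the dynamics is a chaotic map $\Phi$ of a space $X$, with Jacobian $J$, the stationary state is an SRB measure $\mu$. The mean contraction rate is minus the sum of the Lyapunov exponents,

$$\sigma=-\int \ln J\,d\mu=-\sum_i\lambda_i .\tag{1}$$

This number is commonly identified with the rate of entropy production [2], and Ruelle proved that it is nonnegative [3]. The Gibbs entropy cannot justify the identification directly, because $\mu$ is singular when $\sigma>0$. Gaspard [4] and Vollmer, Tél and Breymann [5] therefore used coarse grained entropies, which they computed for multibaker chains.

Gilbert and Dorfman [1] gave these constructions a general form. They defined the entropy production $\Delta_iS_{l,k}(B)$ of a region $B$, using cells that resolve $l$ future and $k$ past steps of the motion. Their main result is that, for a closed system,

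$$\lim_{l,k\to\infty}\Delta_iS_{l,k}(X)=\sigma .\tag{2}$$

This leaves two questions.

(1) The second law is a local statement, but Eq. (2) concerns only the whole phase space. Its proof uses the vanishing of the entropy flow, which fails for a smaller region.

(2) Eq. (2) is false for open systems. In a finite chain with reservoirs, the production tends to zero as $k\to\infty$ [1,4]. For biased chains, Ref. [1] finds a contraction term independent of $k$ when the boundaries are ignored, and a second term that grows exponentially with $k$. It is thus unclear at which resolutions the production measures the contraction.

Later work derived the thermodynamic expression for diffusive entropy production in relaxing multibakers [6], in periodic volume preserving systems [7], and in open Lorentz gases and Galton boards [8]. These derivations expand in the gradients. Rondoni and Cohen [9] criticized the approach, in part for its dependence on the size of the cells. On the rigorous side, Jiang, Qian and Qian [10] identified the total production of closed Axiom A systems with an information gain. Dolgopyat and Nándori [11] obtained the density profile of an open Lorentz gas.

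The purpose of this paper is to answer both questions. For closed systems we prove

$$\lim_{l,k\to\infty}\Delta_iS_{l,k}(B)=\sigma\,\mu(B).\tag{3}$$

For open systems, let $m$ be the stationary state. Let the *age* $a$ of a particle be the time since it last left a reservoir. Our main result is that, at every lattice site $B$ of every domain,

$$\Delta_iS_{l,k}(B)=\sigma\,m\big(B\cap\{a>k\}\big)+O\big(k^{-1/4}+\theta^{\,l}\big),\tag{4}$$

with $\theta<1$. The maps may be nonlinear, and neither the field nor the gradients need be small. To our knowledge, Eqs. (3) and (4) are new.

Three ideas in the proofs come from elsewhere. The $L^1$ convergence of log-likelihood ratios is due to Barron [12]. Our splitting of the production is analogous to the housekeeping and excess terms of Hatano and Sasa [13]. The time average in Section V C adapts an argument of Norris, Peres and Zhai [14, Lemma 2.1] on hitting times.

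Section II recalls the definitions, and Section III treats closed systems. The main result is stated in Section IV and proved in Section V. Section VI applies it to multibakers and shows that the error is optimal. The properties of SRB measures that we need are derived in the Appendix.

## II. Coarse grained entropy production

Let $\Phi$ be invertible, let $\nu$ be the normalized volume, and put $J_k=\prod_{j=0}^{k-1}J\circ\Phi^j$. Fix a finite generating partition $\mathcal A$, and let $\omega_j(x)$ label the element that contains $\Phi^jx$.

An $(l,k)$-*cell* is obtained by fixing $\omega_j$ for $-k<j\le l$. Its preimage is an $(l+1,k-1)$-cell. For a stationary measure $m$, put $\rho_{l,k}(x)=m(A)/\nu(A)$, where $A$ is the $(l,k)$-cell of $x$. The entropy and the entropy production of Ref. [1] are

$$S_{l,k}(B)=-\int_B(\ln\rho_{l,k}-1)\,dm,\tag{5}$$

$$\Delta_iS_{l,k}(B)=S_{l+1,k-1}(\Phi^{-1}B)-S_{l,k}(\Phi^{-1}B)=\int_{\Phi^{-1}B}\ln\frac{\rho_{l,k}}{\rho_{l+1,k-1}}\,dm .\tag{6}$$

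Eq. (6) makes sense when $k\ge1$ and $B$ is a union of $(l-1,k)$-cells.

## III. Local entropy production and phase space contraction

In this section the system is closed, and $m=\mu$ is an invariant probability measure. We make three assumptions.

**(H1)** $\ln J$ is bounded, and $\sum_t\epsilon_t<\infty$, where $\epsilon_t$ is its largest oscillation on a $(t,t)$-cell.

**(H2)** $\inf_lS_{l,0}(X)>-\infty$. This expresses the smoothness of $\mu$ along the unstable directions.

**(H3)** $\mu$ is mixing.

The Appendix verifies these for the SRB measure of every mixing $C^2$ Anosov diffeomorphism and every fine partition with a thin boundary.

**Theorem 1.** *Under (H1)–(H3), Eq. (3) holds for every finite union of cells $B$, in whatever way $l$ and $k$ tend to infinity. Moreover, $S_{l,k}(X)+k\sigma$ has a finite limit. Consequently $\sigma\ge0$, and $\sigma>0$ if $\mu$ is singular.*

For the proof, let $A$ be the $(l+k,0)$-cell of $x$. The $(l,k)$-cell of $\Phi^kx$ is $\Phi^kA$, so that

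$$V_{l,k}(x)\equiv\ln\rho_{l,k}(\Phi^kx)+\ln J_k(x)=\ln\mu(A)-\ln\int_A\frac{J_k(x')}{J_k(x)}\,d\nu(x').\tag{7}$$

We show that $V_{l,k}$ converges in $L^1(\mu)$. For $x'\in A$, the points $\Phi^jx$ and $\Phi^jx'$ share an $(l+k-j,j)$-cell. Put $\eta_t=\sum_{j\ge t}\epsilon_j$ and fix $t\le k$. Applying (H1) to the factors with $t\le j<k$ gives

$$|V_{l,k}-\ln J_t-f_{l+k}|\le\eta_t+\eta_l,\qquad f_{l+k}(x)=\ln\frac{\mu(A)}{\int_AJ_t\,d\nu}.\tag{8}$$

For $n'>n$, the difference $f_{n'}-f_n$ is the log-likelihood ratio of $\mu$ and the probability measure $e^{f_n}J_t\nu$ on the $(n',0)$-cells. Its mean $I$ is therefore nonnegative. By $\ln u\le u-1$ and Pinsker's inequality, the mean of its negative part is at most $\sqrt{I/2}$. Hence

$$\|f_{n'}-f_n\|_{L^1(\mu)}\le I+\sqrt{2I}.$$

The numbers $\int f_n\,d\mu$ are nondecreasing, and they are bounded by (H2). Thus $f_n$ converges in $L^1(\mu)$ for each $t$. Since $t$ is arbitrary in Eq. (8), $V_{l,k}$ converges to some $V\in L^1(\mu)$.

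Substituting Eq. (7) at the two resolutions, we obtain, in $L^1(\mu)$,

$$\ln\frac{\rho_{l,k}}{\rho_{l+1,k-1}}=(-\ln J+V-V\circ\Phi)\circ\Phi^{-k}+o(1).\tag{9}$$

The function in parentheses has mean $\sigma$. Integration over $\Phi^{-1}B$ and (H3) give Eq. (3).

Eq. (7) also gives

$$S_{l,k}(X)=1-k\sigma-\int V\,d\mu+o(1).\tag{10}$$

Since $S_{l,k}(X)\le1$, we have $\sigma\ge0$. If $\sigma=0$, the relative entropies $\int\ln\rho_{l,k}\,d\mu$ are bounded, and so $\mu\ll\nu$. ∎

Eq. (9) says that, up to a coboundary, the entropy produced at resolution $k$ is the contraction that took place $k$ steps earlier. In an open system, only the particles that were already present at that time should contribute.

## IV. Open lattice systems

We write a symbol sequence as $(z,y)$, with past $z=(\omega_j)_{j\le0}$ and future $y=(\omega_j)_{j\ge1}$. A function is *Hölder* if it changes by at most $C\theta^t$ when the symbols with $|j|\le t$ are held fixed. From now on we assume the following.

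**(M1)** $\mathcal A$ is a Markov partition with a mixing transition matrix, $\mu$ is the Gibbs measure of a Hölder potential, and $\ln J$ is Hölder.

**(M2)** On $\{\omega_1=i\}$ the volume has the form $H(z,y)\,\kappa_i(dz)\,\mu^+(dy)$. Here $\ln H$ is Hölder, $\kappa_i$ is a probability measure, and $\mu^+$ is the law of $y$ under $\mu$.

Both hold for mixing $C^2$ Anosov diffeomorphisms with their SRB measures, and for piecewise linear baker maps.

To each symbol we assign a jump $\xi\in\mathbb Z^d$, and we extend the map to $\mathbb Z^d\times X$ by

$$\Phi(n,x)=\big(n+\xi(\omega_1(x)),\,\Phi x\big).\tag{11}$$

The measures $\mu,\nu$ and the cells are repeated at every site. Let $v=\int\xi(\omega_1)\,d\mu$ be the drift and $Z_t=\sum_{j=1}^t\xi(\omega_j)$ the displacement. Our last assumption is:

**(M3)** The diffusion tensor $D=\lim_{t\to\infty}\mathrm{Cov}_\mu(Z_t)/2t$ is positive definite.

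The system occupies an arbitrary set of sites $\Lambda\subset\mathbb Z^d$. Every other site $n$ is a reservoir with a uniform density $r(n)\in[0,1]$. The upper bound only fixes the unit of density, since Eq. (6) is homogeneous in $m$.

Let $n_{-j}$ be the site occupied $j$ steps ago, and let $a=\min\{j\ge0:n_{-j}\notin\Lambda\}$ be the age. The stationary state with flux boundary conditions is

$$m(E)=\sum_{j\ge0}\int_{\Phi^{-j}(E\cap\{a=j\})}r\,d\nu+r_\infty\,\mu(E\cap\{a=\infty\}),\tag{12}$$

where $r_\infty\in[0,1]$ is a constant. It equals $r\nu$ on the reservoirs, and $m(\Phi^{-1}E)=m(E)$ for $E\subset\Lambda\times X$. The last term vanishes for finite $\Lambda$. It allows us to include the closed system, as the case $\Lambda=\mathbb Z^d$, $r_\infty=1$.

We write $\bar m$ for the state with all densities equal to one. Its mass per site is bounded, as Section V A will show. Finally, put

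$$\delta_K=\frac1{K+1}+\frac{|v|}{\sqrt{K+1}} .$$

**Theorem 2.** *Assume (M1)–(M3). Let $l\ge2$, $k\ge1$, $0\le k_0\le k$ and $K=k-k_0$. For every finite union $B\subset\Lambda\times X$ of $(l-1,k_0)$-cells,*

$$\Big|\Delta_iS_{l,k}(B)-\sigma\,m\big(B\cap\{a>k\}\big)\Big|\le C\Big(\delta_K+\sqrt{\sigma\delta_K}+\theta^{\,l}\Big)\bar m(B).\tag{13}$$

*The constants $C$ and $\theta<1$ depend only on the transition matrix, the jumps, the Hölder bounds in (M1) and (M2), and a lower bound for $D$. They do not depend on $\Lambda$, $r$, $B$, $l$, $k$ or $k_0$.*

Eq. (4) is the case in which $B$ is a whole site and $k_0=0$. Below, $C$, $c>0$ and $\theta$ denote constants of this kind, which may change from line to line.

## V. Entropy production rate for flux boundary conditions

Let $\mathcal F_k$ be the $\sigma$-algebra generated by the site and the symbols $\omega_j$ with $j>-k$. Then $\Phi\mathcal F_k=\mathcal F_{k+1}$. All conditional expectations refer to $\mu$. We use four facts from the Appendix.

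**(F1)** If $y$ and $y'$ share their first $t\ge1$ symbols, the conditional laws of the past satisfy $\mu(\cdot|y')\le e^{C\theta^t}\mu(\cdot|y)$. Each admissible value of $\omega_0$ has conditional probability at least $c$. Also, $\mu(E|y)\le C\mu(E)$ for every event $E$ of the past. These kernels define conditional expectations at every point.

**(F2)** On $\mathcal F_k$, the volume has a density $w_k$ with respect to $\mu$. We have $c\le w_0\le C$. On an $(l,k)$-cell with $l\ge1$, the oscillation of $\ln w_k$ is at most $C\theta^l$.

**(F3)** There is a bounded function $\phi(\omega_0,\omega_1,\dots)$ with mean $\sigma$ such that $\phi_k=\phi\circ\Phi^{-k}$ satisfies, for $0\le j\le k+1$,

$$\ln\frac{w_k}{w_{k+1}}=\phi_k+O(\theta^k),\qquad \mathbb E[e^{-\phi_k}|\mathcal F_k]=1,\qquad \big|\mathbb E[\phi_k|\mathcal F_j]-\sigma\big|\le C\theta^{k-j}.$$

**(F4)** For $t\ge1$, the law of the displacement satisfies

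$$P_t(n)\equiv\mu(Z_t=n)\le Ct^{-d/2}e^{-c|n-vt|/\sqrt t}.$$

### A. The stationary state

Define $R=r(n_{-a})\,w_0\circ\Phi^{-a}$ if $a<\infty$, and $R=r_\infty$ otherwise. Consider the martingale $M_k=\mathbb E[R|\mathcal F_k]$. By (F1) and (F2),

$$0\le M_k\le C,\qquad M_{k+1}\le CM_k .$$

The function $R$ is $\mathcal F_j$-measurable on $\{a=j\}$, and it equals $R\circ\Phi^{-j}$ on $\{a\ge j\}$. Hence, for $j\le k$,

$$M_{k+1}=M_k\ \text{ on }\{a\le k\},\qquad M_k=M_{k-j}\circ\Phi^{-j}\ \text{ on }\{a\ge j\}.\tag{14}$$

Both $a$ and $n_{-a}$ depend only on $(n,z)$. It follows from (F1) and (F2) that, if $y$ and $y'$ share their first $t\ge1$ symbols,

$$M_0(n,y')\le e^{C\theta^t}M_0(n,y).\tag{15}$$

Let $h_k$ be the density of $m$ with respect to $\mu$ on $\mathcal F_k$, and take $E\in\mathcal F_k$. The set $\Phi^{-j}(E\cap\{a=j\})$ in Eq. (12) belongs to $\mathcal F_{k-j}$ if $j\le k$, and to $\mathcal F_0$ if $j\ge k$. Therefore

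$$h_k=\begin{cases}r(n_{-j})\,w_{k-j}\circ\Phi^{-j}&\text{on }\{a=j\},\ j\le k,\\ M_k&\text{on }\{a\ge k\}.\end{cases}\tag{16}$$

In particular, $\bar m\le C\mu$ on $\mathcal F_0$, and $\bar m(E)\ge c\mu(E)$ for every $\mathcal F_k$-measurable $E\subset\{a\ge k\}$. By (F2) and Eqs. (14)–(16), on each $(l,k)$-cell with $l\ge1$, either $h_k$ vanishes identically or $\ln h_k$ oscillates by at most $C\theta^l$.

### B. Young and old particles

We change variables by $\Phi$ in Eq. (6) and use stationarity. For $x\in B$, the density $\rho_{l,k}(\Phi^{-1}x)$ is the ratio of the $\mu$-integrals of $h_{k+1}$ and $w_k\circ\Phi^{-1}$ over the $(l-1,k+1)$-cell of $x$. Likewise, $\rho_{l+1,k-1}(\Phi^{-1}x)$ is the ratio of the integrals of $h_k$ and $w_{k-1}\circ\Phi^{-1}$ over its $(l,k)$-cell. The oscillation bounds give

$$\Delta_iS_{l,k}(B)=\int_Bp_k\,dm+O(\theta^l)\,m(B),\qquad p_k=\ln\frac{h_{k+1}}{h_k}+\ln\frac{w_{k-1}}{w_k}\circ\Phi^{-1}.\tag{17}$$

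By (F3), the last term of $p_k$ is $\phi_k+O(\theta^k)$. On $\{a=j\}$ with $j\le k$, Eq. (16) shows that the first term is $-\phi_k+O(\theta^{k-j})$, so the two cancel to this order. Thus, $m$-almost everywhere,

$$p_k=\begin{cases}O(\theta^{k-a})&\text{if }a\le k,\\ \ln(M_{k+1}/M_k)+\phi_k+O(\theta^k)&\text{if }a>k.\end{cases}\tag{18}$$

By additivity, we may take $B$ to be a single $(l-1,k_0)$-cell. If $a\le k_0$ on $B$, then $p_k=O(\theta^K)$ and Eq. (13) follows.

Otherwise $a>k_0$ on $B$, and $\mu(B)\le C\bar m(B)$. Write $\langle\cdot\rangle$ for the $\mu$-average over $B$, and set

$$g_k=M_{k+1}\ln\frac{M_{k+1}}{M_k}-M_{k+1}+M_k ,$$

with $g_k=0$ where $M_k=0$. This function vanishes on $\{a\le k\}$. Since the martingale is bounded, $g_k\ge c(M_{k+1}-M_k)^2$. Eqs. (16) and (18) and the martingale property give

$$\frac{\int_Bp_k\,dm-\sigma\,m(B\cap\{a>k\})}{\mu(B)}=\langle g_k\rangle+\big\langle R\,1_{a>k}(\phi_k-\sigma)\big\rangle+O\Big(\theta^k+\sum_{j=k_0+1}^k\theta^{k-j}\langle1_{a=j}\rangle\Big).\tag{19}$$

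It remains to bound the right-hand side by $C(\delta_K+\sqrt{\sigma\delta_K})$.

### C. An estimate that is uniform in the domain

Put $b_k=g_k+1_{a=k+1}$. We claim that, for every $k\ge k_0$,

$$\mathbb E[b_k|\mathcal F_{k_0}]\le C\,\delta_{k-k_0}.\tag{20}$$

Define $u_k(n)=\sup_y\mathbb E[b_k|\mathcal F_0](n,y)$. We first show that

$$\sum_{k\ge0}u_k(n)\le C\qquad\text{for all }n.\tag{21}$$

We have

$$\mathbb E[g_k|\mathcal F_0]=\mathbb E[M_{k+1}\ln M_{k+1}-M_k\ln M_k\,|\,\mathcal F_0].$$

The sum over $k$ telescopes, so $\sum_k\mathbb E[b_k|\mathcal F_0]\le C$ at every $(n,y)$.

To take the supremum inside the sum, choose for each symbol $i$ one future $y^i$ that begins with $i$. Let $y$ also begin with $i$, and replace it by $y^i$ while keeping $(n,z)$ fixed. The age does not change. On $\{a>k\}$, Eqs. (14) and (15) show that $M_k$ and $M_{k+1}$ change by factors $e^{O(\theta^k)}$. Both $M_k$ and $M_{k+1}/M_k$ are bounded above, so $g_k$ changes by $O(\theta^k)$. With (F1), this gives

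$$u_k(n)\le C\sum_i\mathbb E[b_k|\mathcal F_0](n,y^i)+C\theta^k,$$

and Eq. (21) follows.

Now write $K=k-k_0$. The case $K=0$ of Eq. (20) is trivial, so let $1\le t\le K$. On $\{a<k_0+t\}$ we have $b_k=0$. On the complement, Eq. (14) gives $b_k=b_{K-t}\circ\Phi^{-k_0-t}$. Hence

$$\mathbb E[b_k|\mathcal F_{k_0+t}]\le u_{K-t}(n_{-k_0-t}).$$

By (F1), the conditional law of $n_{-k_0}-n_{-k_0-t}$ given $\mathcal F_{k_0}$ is at most $CP_t$. Therefore

$$\mathbb E[b_k|\mathcal F_{k_0}]\le C\sum_{n'}P_t(n')\,u_{K-t}(n_{-k_0}-n').\tag{22}$$

We average this inequality over $K-T\le t\le K$, where $T=\lfloor\min(K/2,\sqrt K/|v|)\rfloor$. In this range $|vt-vK|\le\sqrt K$. By (F4), all the $P_t$ are then bounded by the single function

$$Q(n')=CK^{-d/2}e^{-c|n'-vK|/\sqrt K},\qquad\sum_{n'}Q(n')\le C .$$

Summing over $t$ first and using Eq. (21), we obtain the bound $C/(T+1)\le C\delta_K$. This proves Eq. (20).

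Since $\delta_{K-i}\le(1+i)\delta_K$, Eq. (20) bounds the first and last terms of Eq. (19) by $C\delta_K$.

### D. The contraction term

For $k_0\le j\le k+1$, put $\psi_j=\mathbb E[\phi_k-\sigma|\mathcal F_j]$, and let $\sigma'=\sigma+\theta^K$. We have

$$|\psi_j|\le C\theta^{k-j},\qquad\langle\psi_j^2\rangle\le C\sigma'\theta^{k-j}.\tag{23}$$

The first bound is part of (F3). For the second, note that (F3) and Jensen's inequality give $\mathbb E[\phi_k|\mathcal F_k]\ge0$. For $j\le k$ this implies $|\psi_j|\le\psi_j+2\sigma$. Since $\langle\psi_j\rangle=\langle\psi_{k_0}\rangle=O(\theta^K)$, we get $\langle|\psi_j|\rangle\le C\sigma'$, and we multiply by the first bound. For $j=k+1$, the boundedness of $\phi$ gives

$$\langle\phi_k^2\rangle\le C\langle\phi_k+e^{-\phi_k}-1\rangle=C\langle\phi_k\rangle\le C\sigma'.$$

In the remaining term of Eq. (19), we write $1_{a>k}=1-1_{a\le k}$. The function $R\,1_{a=j}$ is $\mathcal F_j$-measurable. Thus Eqs. (20) and (23) give

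$$\big|\langle R\,1_{a\le k}(\phi_k-\sigma)\rangle\big|=\Big|\sum_{j=k_0+1}^k\langle R\,1_{a=j}\,\psi_j\rangle\Big|\le C\delta_K .$$

For the other part, we use the fact that both $M_j$ and $\psi_j$ are martingales:

$$\langle R(\phi_k-\sigma)\rangle=\langle M_{k+1}\psi_{k+1}\rangle=\langle M_{k_0}\psi_{k_0}\rangle+\sum_{j=k_0}^k\big\langle(M_{j+1}-M_j)\,\psi_{j+1}\big\rangle .$$

By the Schwarz inequality and Eqs. (20) and (23), its absolute value is at most

$$C\theta^K+C\sum_{j=k_0}^k\big(\delta_{j-k_0}\,\sigma'\,\theta^{k-j}\big)^{1/2}\le C\big(\delta_K+\sqrt{\sigma\delta_K}\big).$$

Together with Eqs. (17) and (19), this proves Theorem 2. ∎

For a closed system $R=1$ and $b_k=0$, so that (M3) is not needed. The same proof then gives Eq. (3) with an exponential rate:

$$|\Delta_iS_{l,k}(B)-\sigma\mu(B)|\le C(\theta^l+\theta^K)\,\mu(B).\tag{24}$$

## VI. Entropy production rate for multibakers

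For piecewise linear baker maps, $\mu$ is a Bernoulli measure, $w_0=1$, and $\phi$ depends only on $\omega_0$. The error terms in Eqs. (17)–(19) vanish identically. We therefore drop the index $l$ and write $\Delta_iS_k(n)$ for the production at the site $n$.

### A. Volume preserving case

Here $\sigma=0$, and Theorem 2 gives, in every domain,

$$0\le\Delta_iS_k(n)\le C\Big(\frac1k+\frac{|v|}{\sqrt k}\Big).\tag{25}$$

Measured in units of the largest reservoir density, the exponential growth found in Ref. [1] is thus a transient of a small quantity. It can never lift the production above $Ck^{-1/2}$, however long the chain.

The term $1/k$ is attained in Gaspard's unbiased chain $\Lambda=\{1,\dots,L\}$, with reservoir densities $0$ and $1$. There $M_0(n)=n/(L+1)$, so that $g_k\ge1/[2(L+1)^2]$ on $\{a>k\}$. At the central site and for $k=L^2$, this event has probability bounded below.

### B. Dissipative case

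In the dissipative chain of Ref. [1], a particle jumps to the right with probability $s>1/2$, and to the left otherwise. Then

$$v=2s-1,\qquad\sigma=v\ln\frac{s}{1-s}.$$

Let $r_-$ be the density of the left reservoir. The backward walk from $n$ reaches the right reservoir with probability at most $[(1-s)/s]^{L+1-n}$. Apart from this event, $a>k$ means that its maximal leftward displacement up to time $k$ is less than $n$.

This maximum differs from the final displacement by an amount that is bounded in probability. The central limit theorem and Eq. (13) therefore give

$$\Delta_iS_k(n)=\sigma\,r_-\,\Psi\!\left(\frac{n-vk}{\sqrt{4s(1-s)k}}\right)+o(1),\tag{26}$$

uniformly as $k\to\infty$ and $L-n\to\infty$. Here $\Psi$ is the standard normal distribution function. The production equals the contraction rate times the density until $k\approx n/v$. It then falls to zero in a window of width of order $\sqrt n$.

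The constants in Eq. (13) stay bounded as $s\to1/2$, and $\sigma\ge2v^2$. For $\sigma k\ge1$ we thus have

$$\big|\Delta_iS_k(n)-\sigma\,m(n,\,a>k)\big|\le C\sigma\,(\sigma k)^{-1/4}.\tag{27}$$

The same bound holds, up to $C\theta^l$, for any family of nonlinear maps with uniform constants and $|v|^2\le C\sigma$. However weak the field, the error is small compared with $\sigma$ as soon as $\sigma k\gg1$.

### C. The exponent 1/4 is optimal

Take a baker map with four vertical strips of equal width, labelled by $(\alpha,\beta)\in\{0,1\}\times\{\pm1\}$. The strip $(\alpha,\beta)$ is mapped to a horizontal strip of height $q_\beta/2$, where $q_++q_-=1$ and $q_-\ge q_+>0$. Its jump is $-(\alpha,\beta)\in\mathbb Z^2$.

The backward walk $n_{-j}=(X_j,Y_j)$ from the origin has independent components, with steps $\alpha$ and $\beta$. Also,

$$\phi=-\ln(2q_\beta)=\sigma+\chi\beta,\qquad\chi=\tfrac12\ln(q_-/q_+).$$

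Eq. (19) becomes the identity

$$\Delta_iS_k(0)-\sigma\,m(0,\,a>k)=\langle g_k\rangle+\chi\,\big\langle1_{a>k}\,G(X_k,Y_k)\big\rangle,\tag{28}$$

where

$$G(X,Y)=\tfrac14\sum_{\alpha=0,1}\big[M_0(X+\alpha,Y+1)-M_0(X+\alpha,Y-1)\big].$$

Given a large $k$, put $W=\lfloor k^{1/4}\rfloor$. Let $\Lambda$ consist of the half plane $X<k/2$ together with the channels $X\ge k/2$, $0<(Y\bmod2W)<W$. Set $r=1$ on the rows $Y\equiv W\pmod{2W}$, and $r=0$ on all other reservoir sites.

The backward walk cannot return from a channel to the half plane. In a channel and on its walls, the gambler's ruin formula therefore gives $M_0=(Y\bmod 2W)/W$. Hence $G=1/W$ in the channels.

The event $X_k<k/2$ implies $a>k$. On this event we fix $X_k$ and sum by parts in $Y_k$. Since $0\le M_0\le1$ and the binomial law is unimodal, its contribution to $\langle1_{a>k}G\rangle$ is $O(k^{-1/2})$.

It remains to show that the event $\{X_k\ge k/2,\ a>k\}$ has probability at least $c$. Put $k'=k-W^2$, and consider three independent events:

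1. $X_{k'}<k/2\le X_k$.
2. $Y_{k'}\bmod2W$ lies in $[W/3,2W/3]$.
3. $|Y_j-Y_{k'}|<W/3$ for $k'\le j\le k$.

Each has probability bounded below. For the first, this follows from the central limit theorem and $W^2\sim\sqrt k$. For the second it follows from the local limit theorem, and for the third from Donsker's theorem. Together they imply $X_k\ge k/2$ and $a>k$.

If $\chi>0$, the right-hand side of Eq. (28) is thus at least $ck^{-1/4}$. If $\chi=0$, the map preserves volume, and $\langle g_k\rangle\ge cW^{-2}\ge ck^{-1/2}$. With the example of Section VI A, this shows that none of the three powers of $K$ in Eq. (13) can be improved uniformly in the domain.

## VII. Discussion

The equality of entropy production and phase space contraction holds locally, and it extends to open systems once only the particles older than $k$ are counted. In a closed system all particles are infinitely old, and we recover Eq. (2). In a finite open system all ages are finite, and the production vanishes at infinite resolution. Eq. (13) covers both limits and the passage between them. For weak fields, its relative accuracy is governed by $\sigma k$, which by Eq. (10) is the entropy deficit of the SRB state at resolution $k$.

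The results have limits. Theorem 1 assumes more than the global formula (2), for which continuity of $\ln J$ and shrinking cells suffice. Theorem 2 requires a Markov partition on whose elements the jumps are constant, and we have not treated billiards. Its error is additive, so it does not determine the exponentially small tail of the production at very large $k$. In the regime $\sigma k\lesssim1$, it bounds the gradient terms studied in Refs. [4–8] but does not evaluate them.

## Appendix: Properties of the SRB measures

**Gibbs structure.** For a mixing $C^2$ Anosov diffeomorphism, (M1) is classical [15,16]. The stable and unstable foliations are absolutely continuous, with positive Hölder Jacobians. On a Markov rectangle, the volume therefore has a positive Hölder density with respect to the product of the volumes on one stable and one unstable fibre. The measure $\mu^+$ has a positive Hölder density on the unstable fibre [15,16]. This gives (M2).

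Under (M1), the conditional probability of a symbol given all later ones is a positive Hölder function [16]. Multiplying these probabilities gives the first two statements of (F1). The third follows by integrating the first, with $t=1$, over the futures that have the same first symbol.

**Density of the volume.** For $E\in\mathcal F_0$ we have $\nu(\Phi^kE)=\int_EJ_k\,d\nu$ and $\mu(\Phi^kE)=\mu(E)$. By (M2), for $x=(z_0,y)$,

$$w_k(\Phi^kx)=\int J_k(z,y)\,H(z,y)\,\kappa_{y_1}(dz).\tag{A1}$$

This shows that $|\ln w_k|\le C(k+1)$. If $y$ is changed only beyond its first $k+l$ symbols, then $\ln J_k$ changes by at most $C\sum_{j<k}\theta^{k+l-j}\le C\theta^l$, and $\ln H$ by at most $C\theta^{k+l}$. This proves (F2).

Changing $z$ to $z_0$ changes $\ln J\circ\Phi^j$ by $O(\theta^j)$. Hence Eq. (A1) has the form

$$w_k(\Phi^kx)=J_k(x)\,\Theta(x)\,e^{O(\theta^k)},$$

with $\ln\Theta$ bounded and independent of $k$. It follows that

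$$\phi^{(k)}\equiv\ln\frac{w_k}{w_{k+1}}\circ\Phi^k=\phi+O(\theta^k),\qquad\phi=-\ln J\circ\Phi^{-1}+\ln\Theta-\ln\Theta\circ\Phi^{-1}.$$

Clearly $\phi$ has mean $\sigma$. Each $\phi^{(k)}$ depends only on $\omega_0,\omega_1,\dots$. It satisfies $\mathbb E[e^{-\phi^{(k)}}|\mathcal F_0]=1$, because $w_k$ is a martingale. Both properties pass to the uniform limit $\phi$.

By (F2), $\phi^{(t)}$ varies by $O(\theta^t)$ when $\omega_0,\dots,\omega_{2t}$ are fixed. So $\phi$ is Hölder, with $\sqrt\theta$ in place of $\theta$. The Ruelle–Perron–Frobenius theorem [16] states that the iterates of the normalized transfer operator, applied to a Hölder function, converge uniformly and exponentially to its mean. This gives the last estimate in (F3).

**Displacement.** Analytic perturbation of the transfer operator [17] gives, for complex $\zeta$ with $|\zeta|\le\epsilon$,

$$\int e^{\zeta\cdot Z_t}d\mu=O\big(|e^{t\Pi(\zeta)}|+\theta^t\big),\qquad\Pi(\zeta)=v\cdot\zeta+\zeta\cdot D\zeta+O(|\zeta|^3).$$

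For real $\zeta$ of size $\epsilon/\sqrt t$, Markov's inequality yields

$$\mu\big(|Z_t-vt|\ge u\sqrt t\big)\le Ce^{-cu}.$$

For imaginary $\zeta$, we combine (M3) with Esseen's inequality [18] to obtain

$$\sup_nP_t(n)\le C\int_{\zeta\in\mathbb R^d,\,|\zeta|\le\epsilon}\Big|\int e^{i\zeta\cdot Z_t}d\mu\Big|\,d\zeta\le Ct^{-d/2}.$$

Now split $Z_t$ into two halves. By (F1), their joint law is at most $C$ times the product of their laws. If $Z_t=n$, one half deviates from its mean by at least $|n-vt|/2$. Applying the tail bound to that half and the bound on $\sup P$ to the other gives (F4).

**Partitions that are not Markov.** Let $\Phi$ be a mixing $C^2$ Anosov diffeomorphism, and let $\mathcal P$ be a finite partition of sufficiently small diameter. We call its boundary *thin* if, for some $\gamma>0$, its $\epsilon$-neighborhoods have $\mu$-measure at most $C\epsilon^\gamma$. On a torus, almost every translate of a cubic grid has this property, by Fubini's theorem.

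The $(t,t)$-cells of $\mathcal P$ have exponentially small diameter, which gives (H1). The SRB measure is mixing, which is (H3).

For (H2), we use the $\mathcal F_t$ and $w_t$ of an auxiliary Markov partition. The image under $\Phi^j$ of an atom of $\mathcal F_t$ has diameter at most $C_1\theta^{t+j}$. Let $\tau(x)$ be the least $t$ such that, for every $j\ge1$, this image of the atom of $x$ lies farther than $C_1\theta^{t+j}$ from $\partial\mathcal P$.

If $\tau(x)>t$, some $\Phi^jx$ is within $2C_1\theta^{t+j}$ of $\partial\mathcal P$. Hence $\mu(\tau>t)\le C\theta^{\gamma t}$.

For an $(l,0)$-cell $A$ of $\mathcal P$, the set $A\cap\{\tau=t\}$ belongs to $\mathcal F_t$. Therefore $\nu(A)\ge\int_Aw_\tau\,d\mu$. Jensen's inequality now gives, uniformly in $l$,

$$\sum_A\mu(A)\ln\frac{\mu(A)}{\nu(A)}\le-\int\ln w_\tau\,d\mu\le C\int(\tau+1)\,d\mu<\infty ,$$

which is (H2).
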